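\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
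\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Invariance of torsion-sensitive intersection homology\\ under arbitrary filtrations and proper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Friedman gave sufficient conditions for a torsion-sensitive Deligne sheaf to be unchanged when one CS set stratification is refined to another. We give necessary and sufficient conditions, over any commutative Noetherian ring and with no hypothesis on the second stratification: its singular set may be any closed set, and its perversity may vary arbitrarily from point to point. In these conditions the dimension of a stratum is replaced by a homological dimension that depends on a prime of the ground ring. We also prove an invariance theorem for proper continuous maps that need not be stratified, and we determine exactly when a continuous resolution by an oriented manifold computes the middle perversity Deligne sheaf.
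\end{abstract}

\section{Introduction}

The torsion-sensitive Deligne sheaves (\emph{ts-Deligne sheaves}) of Friedman \cite{F1} satisfy Poincar\'e duality over a PID with no torsion conditions on the links. Their dependence on the stratification is the subject of \cite{F2}. The main result there, \cite[Theorem 3.6]{F2}, concerns a CS set $\X$ and a CS set $X$ refining it. It says that the two ts-Deligne sheaves with coefficients $\mc E$ are quasi-isomorphic if their perversities are \emph{$\mc E$-compatible}. For a stratum $S$ of $X$ inside a singular stratum $\bS$ of $\X$, this means that
\begin{equation}\label{E: friedman}
\p(\bS)\leq p(S)\leq \p(\bS)+\dim \bS-\dim S,
\end{equation}
once ts-perversities are read as functions on the spectrum of the ground ring.

In this paper we remove all hypotheses on $X$ and replace compatibility by a condition that is necessary as well as sufficient. Let $R$ be a commutative Noetherian ring. A \emph{perversity} on a closed set $\Sigma$ will be any function $p(x,\q)$ of a point $x\in\Sigma$ and a prime ideal $\q$ that is nondecreasing in $\q$. Together with a coefficient complex on the complement of $\Sigma$, it determines a Deligne sheaf. This includes the sheaves of \cite{F2}, and those given by the same construction on any finite filtration by closed sets. Our main theorem is the following.

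\begin{theorem*}[Theorem \ref{T: main}]
Let $\PP$ be a Deligne sheaf on a CS set $\X$ whose costalks have finitely generated cohomology, for example any ts-Deligne sheaf. Let $p$ be any perversity on any closed set $\Sigma\subset|\X|$, and let $\mc P$ be its Deligne sheaf with coefficients $\PP|_{|\X|-\Sigma}$. Then $\mc P\cong\PP$ if and only if, for every stratum $\bS$, prime ideal $\q$ and integer $k$,
\begin{gather*}
p(x,\q)\geq a_\bS(\q)\quad\text{for all }x\in\bS\cap\Sigma,\\
\dim_\q\{x\in\bS\cap\Sigma\mid p(x,\q)\geq k\}\leq b_\bS(\q)-k-2 .
\end{gather*}
\end{theorem*}

Here $a_\bS(\q)$ is the top degree at $\q$ of the stalk of $\PP$ along $\bS$, and $b_\bS(\q)$ is the depth at $\q$ of the costalk. The number $\dim_\q$ is the homological dimension with coefficients in $R/\q$. Theorem \ref{T: main} also gives an exact criterion without the finiteness assumption.

In particular, Friedman's theorem holds for arbitrary closed filtrations $X$ with $X^{n-1}\supset\X^{n-1}$, provided that $\dim S$ in \eqref{E: friedman} is replaced by $\dim_\q(S\cap\bS)$. The pieces $S$ need not be manifolds, have cone neighborhoods, or lie in single strata of $\X$. The dependence on $\q$ is essential: for every set of prime numbers there is a closed subset of $\R^5$ along which, in the critical degree, exactly those primes may be added to the ts-perversity (Example \ref{X: pontryagin}).

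Perversities that are not constant on the strata of any stratification arise from continuous maps, by recording the top degree of the cohomology of each fiber. This leads to the following application.

\begin{theorem*}[Theorem \ref{T: small}]
Let $\X$ be an $n$-dimensional CS set without codimension one strata. Let $f:N\to|\X|$ be a proper continuous map from an oriented $n$-manifold that is a homeomorphism over the complement of a closed set of dimension $\leq n-2$. Then $Rf_*R_N$ is the lower middle perversity Deligne sheaf if and only if
$$\dim\{x\mid H^l(f^{-1}(x);R)\neq0\text{ for some }l\geq k\}\leq n-2k-2\quad\text{for all }k\geq1.$$
\end{theorem*}

\paragraph{History.}
Topological invariance for the classical perversities is due to Goresky and MacPherson \cite{GM}; see also \cite[Section V.4]{Bo}. It was extended to CS sets by King \cite{Ki} and by Habegger and Saper \cite{HS}, and to manifold homotopically stratified spaces by Quinn \cite{Qu}. Short proofs are given in \cite{F3}. For perversities that depend on the stratum, invariance under refinement was studied by Valette \cite{Va}, by Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST}, and, after \cite{F2} first appeared, by Saralegi-Aranguren \cite{Sa}. In these results both of the stratifications being compared have manifold strata and satisfy a local regularity condition.

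Small and homologically small algebraic maps were introduced in \cite[Section 6.2]{GM}, where the constructibility of the direct image is known in advance. Ghaed Sharaf \cite{Gh} has recently treated topological small and semi-small maps that are fiber bundles over finitely many pieces of the target, under hypotheses on normal bundles. We assume no such structure, and the constructibility of $Rf_*R_N$ is part of the conclusion.

\paragraph{Results.}
Section \ref{S: background} constructs the Deligne sheaf of an arbitrary perversity. Section \ref{S: inv} proves the main theorem and derives conditions that involve only the perversities and coefficients. It also compares two CS set stratifications through their common refinement, which need not be a CS set. This removes the hypotheses ``maximal'' and ``fully adapted'' from \cite[Theorem 3.23]{F2}. Section \ref{S: necessity} shows that the conditions on perversities are optimal and that the hypothesis on $\X$ cannot be dropped from them. Section \ref{S: maps} replaces the identity map $X\to\X$ by two proper continuous maps to a common target (Theorem \ref{T: maps}) and then treats small maps.

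\paragraph{Remarks.}
As in \cite{F2}, we check that one sheaf satisfies the axioms of the other. When $X$ is a CS set refining $\X$, our criterion amounts to the axioms TAx1$'$ of \cite{F2}. The new point is to evaluate the costalk axiom along arbitrary sets, where it cannot be tested at points.

Several ingredients come from elsewhere. Truncations for pointwise perversities and for families of supports were constructed by Gabber \cite{Ga} and Kashiwara \cite{Ka}, and monotone functions on $\Spec R$ are the filtrations by supports of \cite{AJS}. We prove the version we need. Our axioms are those of an intermediate extension \cite[Section 1.4]{BBD}. Homological dimension is classical; see \cite{Kh}. Computing morphisms between direct images on a fiber product is standard in algebraic geometry \cite[Section 8.6]{CG}. All of our results concern sheaves, and we make no claim about singular intersection chains on general filtrations.

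\section{Definitions and background}\label{S: background}

\subsection{Spaces}

A \emph{space} is a locally compact metrizable space of finite covering dimension. We write $\dim A$ for the covering dimension of any subset $A$, with $\dim\emptyset=-\infty$.

An $n$-dimensional \emph{CS set} $\X$ is a space $|\X|$ with a closed filtration $|\X|=\X^n\supset\dots\supset\X^{-1}=\emptyset$ in which each point of $\X^m-\X^{m-1}$ has an open neighborhood filtered homeomorphic to $\R^m\times cL$. Here $cL$ is the open cone, with vertex $v$, on a compact filtered space $L$. This includes the CS sets of \cite[Section 2.1]{F2}. The \emph{strata} are the components of the $m$-manifolds $\X^m-\X^{m-1}$. They are \emph{regular} if $m=n$ and \emph{singular} otherwise. We call the sets $\R^m\times\{v\}$ \emph{charts}.

Throughout, $R$ is a commutative Noetherian ring and $D^+(Z)$ is the bounded below derived category of sheaves of $R$-modules on $Z$. We write $\Ext^i(A,B)=\Hom(A,B[i])$, and $\e_Z$ for the map from $Z$ to a point. If $i_K:K\to Z$ is the inclusion of a locally closed set, then $A_K=i_{K!}i_K^*A$. For a module $G$, the sheaf $G_K$ is obtained in this way from the constant sheaf.

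We use proper base change, the projection formula, the adjunction between $Rf_!$ and $f^!$, and the vanishing of $H^i_c(Z;-)$ for $i>\dim Z$; see \cite{Br,Iv,Sp}. For a projection $\pi:\R^m\times Y\to Y$ we have $\pi^!\cong\pi^*[m]$. Moreover, a complex whose cohomology sheaves are locally constant on the fibers of $\pi$ is a pullback from $Y$ \cite[Proposition 2.7.8]{KS}.

\subsection{Algebra and dimension}\label{S: algebra}

The letters $\q,\fr$ denote prime ideals of $R$. For $C\in D^+(R)$ put
$$\tp_\q C=\sup\{i\mid H^i(C)_\q\neq0\},\qquad \depth_\q C=\inf\{j\mid \Ext^j_R(R/\q,C)_\q\neq0\}.$$
Suppose that $R$ is a PID and that $C$ has finitely generated cohomology. Then $\depth_0C$ is the first degree in which $H^*(C)$ has positive rank. For $\q\neq0$, the number $\depth_\q C$ is the smaller of $\depth_0C+1$ and the first degree in which $H^*(C)$ has $\q$-torsion.

For a space $K$ and an abelian group $G$, the Borel--Moore homology is $H^{BM}_d(K;G)=H^{-d}\RHom_\Z(R\Gamma_c(K;\Z),G)$. It lies in an exact sequence
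\begin{equation}\label{E: uct}
0\to\Ext_\Z(H^{d+1}_c(K;\Z),G)\to H^{BM}_d(K;G)\to\Hom_\Z(H^d_c(K;\Z),G)\to0.
\end{equation}

\begin{definition}
For a subset $A$ of a space, let $\hdim_GA$ be the supremum of the $d$ such that $H^{BM}_d(K;G)\neq0$ for some locally compact $K\subset A$. Put $\dim_\q A=\hdim_{R/\q}A$.
\end{definition}

By \eqref{E: uct}, $\hdim_GA\leq\dim A$, with equality if $A$ is a manifold and $G\neq0$. If $\q$ is maximal and $A$ is locally compact, then $\dim_\q A$ is the cohomological dimension of $A$ over the field $R/\q$.

Like $\dim$, the function $\hdim_G$ has two \emph{sum properties}. First, if $A'$ is closed in $A$, then $\hdim_GA$ is the larger of $\hdim_GA'$ and $\hdim_G(A-A')$, by the long exact homology sequence. Second, $\hdim_GA$ is the supremum of its values on the members of any open cover of $A$. Indeed, $H_d^{BM}(V;G)=\HH^{-d}(V;\e_K^!G)$ for $V$ open in $K$. If these groups vanish for $d>d_0$ and all small $V$, then $\e_K^!G$ lies in degrees $\geq-d_0$, and so they vanish for $V=K$.

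\begin{lemma}\label{L: coefficients}
If $G$ is a finitely generated $R/\q$-module with $G_\q\neq0$, then $\dim_\q A\leq\hdim_GA$.
\end{lemma}

\begin{proof}
Suppose $H_d^{BM}(K;G)=0$. We show that both outer terms of \eqref{E: uct} vanish for $R/\q$. The $\Hom$ term does because $R/\q$ embeds in $G$.

The functor $F=\Ext_\Z(H_c^{d+1}(K;\Z),-)$ is right exact, and $F(G)=0$. We show by Noetherian induction that $F(R/\fr)=0$ for all $\fr\supset\q$. Since $G_\fr\neq0$, Nakayama's lemma shows that $G/\fr G$ has positive rank over $R/\fr$. So $G$ maps onto a nonzero ideal $I/\fr$ of $R/\fr$, and $F(I/\fr)=0$. The module $R/I$ has a finite filtration with quotients $R/\fr'$, where $\fr'\supsetneq\fr$, so $F(R/I)=0$. Hence $F(R/\fr)=0$.
\end{proof}

\subsection{Deligne sheaves without stratifications}

\begin{definition}
Let $\Sigma$ be a closed subset of a space $Z$. A \emph{perversity} on $\Sigma$ is a function $p:\Sigma\times\Spec R\to\Z\cup\{\pm\infty\}$ such that $p(x,\q)\leq p(x,\fr)$ whenever $\q\subset\fr$. For $k\in\Z$ we put
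$$\Sigma_p(\q,k)=\{x\in\Sigma\mid p(x,\q)\geq k\}.$$
\end{definition}

Over a PID, a ts-perversity assigns to each singular stratum $S$ an integer $\vec p_1(S)$ and a set $\vec p_2(S)$ of nonzero primes. We identify it with the perversity given for $x\in S$ by
\begin{equation}\label{E: ts}
p(x,\q)=\begin{cases}\vec p_1(S)+1,&\q\in\vec p_2(S),\\ \vec p_1(S),&\text{otherwise.}\end{cases}
\end{equation}

Let $\Phi^k$ be the class of sheaves $F$ on $Z$ such that $(F_x)_\q=0$ whenever $x\notin\Sigma_p(\q,k)$. It is closed under subsheaves, quotients, extensions and direct sums, and $\Phi^{k}\subset\Phi^{k-1}$. By monotonicity, $(R/\q)_K\in\Phi^k$ if and only if $K\subset\Sigma_p(\q,k)$. Define
\begin{align*}
D^{\leq p}&=\{A\in D^+(Z)\mid \mc H^k(A)\in\Phi^k\text{ for all }k\},\\
D^{>p}&=\{B\in D^+(Z)\mid \Hom(A,B)=0\text{ for all }A\in D^{\leq p}\}.
\end{align*}
Objects of $D^{\leq p}$ vanish off $\Sigma$, and $D^{\leq p}\subset D^{\leq p+1}=D^{\leq p}[-1]$. We use the same notation on a locally closed subset of $Z$, with $p$ restricted.

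A family $\mc M$ of locally closed subsets of $Z$ is a \emph{test family} if every nonempty locally closed $K\subset Z$ has a nonempty relatively open subset contained in a member of $\mc M$. Open covers are test families. So are the charts of a CS set and, more generally, the members of open covers of the differences of a finite closed filtration. To see this, consider the smallest term of the filtration that contains $K$.

\begin{lemma}\label{L: test}
Let $\mc M$ be a test family and let $B\in D^+(Z)$. The following are equivalent.
\begin{enumerate}
\item $B\in D^{>p}$.
\item $i_M^!B\in D^{>p}$ for all $M\in\mc M$.
\item $\Ext^k((R/\q)_K,B)_\q=0$ for all $\q$, all $k$, and all locally closed $K\subset\Sigma_p(\q,k)$ contained in a member of $\mc M$.
\item $B$ is represented by a bounded below complex of injectives $I^*$ such that no $I^k$ has a nonzero subsheaf in $\Phi^k$.
\end{enumerate}
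\end{lemma}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the adjunction between $i_{M!}$ and $i_M^!$.

$(3)\Rightarrow(4)$. We first claim that every nonzero sheaf $F$ has a subsheaf $(R/\q)_K$ with $K$ nonempty, locally closed, and contained in a member of $\mc M$. Choose a nonzero germ $s_x$ whose annihilator $\q$ is maximal among the annihilators of all nonzero germs of $F$. Then $\q$ is prime. As $\q$ is finitely generated, the germ is represented by a section $s$ over an open set with $\q s=0$. By maximality, $s$ has annihilator exactly $\q$ at each point of its support $K$. So $s$ defines an injection $(R/\q)_K\to F$. We may replace $K$ by any nonempty relatively open subset, which proves the claim.

Represent $B$ by a minimal complex of injectives $I^*$, so that $\ker d^k$ is essential in $I^k$ for each $k$ \cite[Appendix B]{Kr}. Suppose that (4) fails for $I^*$, and let $k$ be the first degree in which it fails. The claim gives an injection $\iota:(R/\q)_K\to\ker d^k$ with $K$ nonempty and as in (3). Since $\Phi^k\subset\Phi^{k-1}$, there is no nonzero map $(R/\q)_K\to I^{k-1}$. Hence $\Ext^k((R/\q)_K,B)=\Hom((R/\q)_K,\ker d^k)$. The element $\iota$ of this module has annihilator $\q$, contradicting (3).

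$(4)\Rightarrow(1)$. If $F\in\Phi^k$ and $i\leq k$, then $\Hom(F,I^i)=0$, so $\Ext^i(F,B)=0$. It follows that $\Ext^i(A,B)=0$ for all $i\leq0$ when $A\in D^{\leq p}$ is bounded. For general $A$, apply this to the truncations in the distinguished triangle $\bigoplus_m\tau_{\leq m}A\to\bigoplus_m\tau_{\leq m}A\to A\to$.
\end{proof}

\begin{lemma}\label{L: truncation}
Every $B\in D^+(Z)$ lies in a distinguished triangle $A\to B\to I\to$ with $A\in D^{\leq p}$ and $I\in D^{>p}$.
\end{lemma}

\begin{proof}
Represent $B$ by a bounded below complex. We construct a chain map $\phi:B\to I$ degree by degree, starting with $I^k=0$ for $k\ll0$. Its fiber $A$ has $A^k=B^k\oplus I^{k-1}$ and $d(b,u)=(db,\phi b-du)$.

Suppose that $I$ and $\phi$ are defined in degrees $<k$. Let $Q$ be the cokernel of $A^{k-1}\to A^k$, let $Q'$ be its largest subsheaf in $\Phi^k$, and let $I^k$ be an injective hull of $Q/Q'$. Define $\phi$ and $d$ by writing the composite $A^k\to I^k$ as $(b,u)\mapsto\phi b-du$. This composite kills the image of $A^{k-1}$, so $\phi d=d\phi$ and $d^2=0$.

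By construction $\mc H^k(A)\subset Q'$, so $A\in D^{\leq p}$. Neither $Q/Q'$ nor its essential extension $I^k$ has a nonzero subsheaf in $\Phi^k$. So $I\in D^{>p}$ by Lemma \ref{L: test}.
\end{proof}

\begin{proposition}\label{P: deligne}
Let $U=Z-\Sigma$ and $\mc E\in D^+(U)$. There is a complex $\mc P\in D^+(Z)$ with an isomorphism $\mc P|_U\cong\mc E$ such that
$$\textup{(S)}\quad \mc P_\Sigma\in D^{\leq p},\qquad\qquad\textup{(C)}\quad \mc P\in D^{>p+1}.$$
It is unique up to a unique isomorphism inducing the identity of $\mc E$.
\end{proposition}

\begin{proof}
Lemma \ref{L: truncation} gives a triangle $A\to i_{U!}\mc E\to\mc P\to$ with $A\in D^{\leq p+1}$ and $\mc P\in D^{>p+1}$. Then $\mc P|_U\cong\mc E$ and $\mc P_\Sigma\cong A[1]\in D^{\leq p}$.

If $\mc P$ satisfies (S) and $\mc P'$ satisfies (C), then $\Ext^i(\mc P_\Sigma,\mc P')=0$ for $i=0,1$. The triangle $\mc P_U\to\mc P\to\mc P_\Sigma\to$ shows that $\Hom(\mc P,\mc P')\to\Hom(\mc P|_U,\mc P'|_U)$ is bijective. Uniqueness follows.
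\end{proof}

We call $\mc P=\mc P_{p,\mc E}$ the \emph{Deligne sheaf} of $p$ with coefficients $\mc E$. Its formation commutes with restriction to open sets, by Lemma \ref{L: test}.

To compare it with the usual construction, let $R$ be a PID and let $\Sigma=Z^{n-1}\supset\dots\supset Z^{-1}=\emptyset$ be any closed filtration. Let $(\vec p_1,\vec p_2)$ be locally constant on each difference. Iterated pushforward and torsion-tipped truncation produce an extension $\mc P$ of $\mc E$ with the following property, which is the content of axioms TAx1(c),(d) in \cite[Section 2.3]{F2}. Let $x\in Z^m-Z^{m-1}$ and let $j$ be the inclusion of $Z-Z^m$. Then the map $H^i(\mc P_x)\to H^i((Rj_*j^*\mc P)_x)$ is injective. Its image is everything for $i\leq\vec p_1$, the $\vec p_2$-torsion submodule for $i=\vec p_1+1$, and zero for larger $i$.

\begin{proposition}
Such a complex is the Deligne sheaf of the perversity \eqref{E: ts}.
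\end{proposition}

\begin{proof}
Axiom (S) is immediate. The open subsets $M$ of the differences on which $\vec p$ is constant form a test family. The triangle $i_M^!\mc P\to i_M^*\mc P\to i_M^*Rj_*j^*\mc P\to$ shows that $i_M^!\mc P$ lies in degrees $\geq\vec p_1+2$, with $\vec p_2$-torsion free stalk cohomology in degree $\vec p_1+2$. An object of $D^{\leq p+1}$ on $M$ lies in degrees $\leq\vec p_1+2$, with $\vec p_2$-torsion stalk cohomology in that degree. It therefore has no nonzero map to $i_M^!\mc P$, and (C) follows from Lemma \ref{L: test}.
\end{proof}

With ordinary truncations the same proof applies over any $R$. So a perversity that is constant on strata and independent of $\q$ gives the ordinary Deligne sheaf.

\subsection{Deligne sheaves on CS sets}\label{S: CS}

A \emph{Deligne sheaf on the CS set $\X$} is a complex $\PP=\mc P_{\p,\EE}$, where $\p$ is a perversity on $\X^{n-1}$ that is constant on each stratum and $\EE\in D^+(|\X|-\X^{n-1})$ has locally constant cohomology sheaves.

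\begin{proposition}\label{P: charts}
For each stratum $\bS$ there are $A_\bS,C_\bS\in D^+(R)$ such that $i_M^*\PP\cong\e_M^*A_\bS$ and $i_M^!\PP\cong\e_M^!C_\bS$ for every chart $M\subset\bS$.
\end{proposition}

\begin{proof}
Work in $\R^m\times cL$, with projection $\pi$ to $cL$. Each fiber of $\pi$ lies in one stratum. So the singular set, the perversity and the coefficients are pulled back from $cL$. Let $\mc P'$ be the corresponding Deligne sheaf on $cL$. Clearly $\pi^*\mc P'$ satisfies (S).

If $A\in D^{\leq\p+1}$, then $R\pi_!A[m]\in D^{\leq\p+1}$, because the fibers have dimension $m$ and $R\Gamma_c$ commutes with localization. Hence
$$\Hom(A,\pi^*\mc P')\cong\Hom(R\pi_!A[m],\mc P')=0.$$
This is (C), so $\PP\cong\pi^*\mc P'\cong\pi^!\mc P'[-m]$ on this neighborhood. The assertion for one chart follows, with $A_\bS=\mc P'_v$ and $C_\bS=i_v^!\mc P'[-m]$. These complexes are the stalk $\PP_x$ and the costalk $i_x^!\PP$ at any $x\in M$. Since $\bS$ is connected, their isomorphism classes do not depend on $M$.
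\end{proof}

We put
$$a_\bS(\q)=\tp_\q A_\bS,\qquad b_\bS(\q)=\depth_\q C_\bS.$$
To estimate these numbers, let $\p^-(\bS,\q)=\p^+(\bS,\q)=\p(\bS,\q)$ if $\bS$ is singular. If $\bS$ is regular and $x\in\bS$, let
$$\p^-(\bS,\q)=\tp_\q\EE_x,\qquad \p^+(\bS,\q)=\depth_\q\EE_x-2.$$
Then for every stratum
\begin{equation}\label{E: ab}
a_\bS(\q)\leq\p^-(\bS,\q),\qquad b_\bS(\q)\geq\p^+(\bS,\q)+\dim\bS+2.
\end{equation}
For regular $\bS$ these are equalities, as $C_\bS\cong\EE_x[-n]$. For singular $\bS$ the first is (S). The second holds because, for a chart $M$, the module $\Ext^k((R/\q)_M,\PP)\cong\Ext_R^{k+\dim\bS}(R/\q,C_\bS)$ vanishes for $k\leq\p(\bS,\q)+1$ by (C).

We say that $\PP$ is of \emph{finite type} if every $H^i(C_\bS)$ is finitely generated. For a ts-Deligne sheaf and a singular stratum with link $L$, the cone formula \cite[Lemma 4.2]{F2} identifies $H^*(A_\bS)$ with the part of $\HH^*(L;\PP)$ that survives the truncation. Consequently
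\begin{equation}\label{E: link}
H^{i+\dim\bS+1}(C_\bS)\cong\HH^i(L;\PP)/H^i(A_\bS).
\end{equation}
Such a sheaf is of finite type; compare \cite[Theorem 4.10]{F1}. Indeed, by induction on codimension the stalk cohomology on $\R^m\times(cL-\{v\})\cong\R^{m+1}\times L$ is finitely generated, and it is attained on cone neighborhoods. By Wilder's finiteness argument \cite[Section V.3]{Bo}, restriction of hypercohomology from this set to the compact set $L$ has finitely generated image. This restriction is an isomorphism.

\section{Topological invariance}\label{S: inv}

\begin{theorem}\label{T: main}
Let $\PP$ be a Deligne sheaf on a CS set $\X$. Let $p$ be a perversity on a closed set $\Sigma\subset|\X|$, let $U=|\X|-\Sigma$, and let $\mc E\in D^+(U)$. Then $\mc P_{p,\mc E}\cong\PP$ if and only if $\mc E\cong\PP|_U$ and the following hold for every stratum $\bS$:
\begin{enumerate}
\item[\textup{(a)}] $p(x,\q)\geq a_\bS(\q)$ for all $x\in\bS\cap\Sigma$ and all $\q$;
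\item[\textup{(b)}] $\hdim_{G}(\bS\cap\Sigma_p(\q,k))\leq j-k-2$ for all $\q,j,k$, where $G=\Ext_R^j(R/\q,C_\bS)$.
\end{enumerate}
In that case every isomorphism $\mc E\cong\PP|_U$ extends uniquely. If $\PP$ is of finite type, then \textup{(b)} is equivalent to
\begin{enumerate}
\item[\textup{(b$'$)}] $\dim_\q(\bS\cap\Sigma_p(\q,k))\leq b_\bS(\q)-k-2$ for all $\q,k$.
\end{enumerate}
For any $\PP$, condition \textup{(b)} follows from \textup{(b$'$)} with $\dim$ in place of $\dim_\q$.
\end{theorem}

The proof rests on the following computation, in which no stratification appears.

\begin{proposition}\label{P: key}
Let $p$ be a perversity on a closed subset $\Sigma$ of a space $W$. Let $C\in D^+(R)$ and put $G^j(\q)=\Ext^j_R(R/\q,C)$. Consider the conditions
\begin{enumerate}
\item $\e_W^!C\in D^{>p+1}$;
\item $\hdim_{G^j(\q)}\Sigma_p(\q,k)\leq j-k-2$ for all $\q,j,k$;
\item $\dim_\q\Sigma_p(\q,k)\leq\depth_\q C-k-2$ for all $\q,k$;
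\item $\dim\Sigma_p(\q,k)\leq\depth_\q C-k-2$ for all $\q,k$.
\end{enumerate}
Then $(4)\Rightarrow(2)\Leftrightarrow(1)$. If each $H^i(C)$ is finitely generated, then $(2)\Leftrightarrow(3)$.
\end{proposition}

\begin{proof}
Let $K\subset W$ be locally closed. We have $R\Gamma_c(K;R/\q)\cong R\Gamma_c(K;\Z)\otimes^L_\Z R/\q$, so adjunction gives an $R$-linear isomorphism
\begin{equation}\label{E: adj}
\RHom((R/\q)_K,\e_W^!C)\cong\RHom_\Z\big(R\Gamma_c(K;\Z),\RHom_R(R/\q,C)\big).
\end{equation}

$(1)\Leftrightarrow(2)$. A complex of abelian groups is quasi-isomorphic to the sum of its shifted cohomology groups, and $R\Gamma_c(K;\Z)$ is bounded. So, as abelian groups,
$$\Ext^i((R/\q)_K,\e_W^!C)\cong\bigoplus_jH^{BM}_{j-i}(K;G^j(\q)).$$
By the definition of $D^{>p+1}$ and Lemma \ref{L: test}, condition (1) holds if and only if the left side vanishes whenever $K\subset\Sigma_p(\q,k)$ and $i\leq k+1$. This says that $H_d^{BM}(K;G^j(\q))=0$ for all such $K$ and all $d\geq j-k-1$, which is (2).

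$(4)\Rightarrow(2)$. Fix $\q$ and $k$ with $\Sigma_p(\q,k)$ nonempty, of dimension $d$. For $\fr\supset\q$ we have $\Sigma_p(\fr,k)\supset\Sigma_p(\q,k)$, so $\depth_\fr C\geq d+k+2$. Apply Lemma \ref{L: test} to $C$ on a one-point space, with the perversity equal to $d+k+1$ on the primes containing $\q$ and to $-\infty$ elsewhere. It gives $G^j(\q)=0$ for $j\leq d+k+1$. For the remaining $j$ we have $\hdim_{G^j(\q)}\Sigma_p(\q,k)\leq d\leq j-k-2$.

Now assume that $C$ has finitely generated cohomology. Then each $G^j(\q)$ is a finitely generated $R/\q$-module.

$(2)\Rightarrow(3)$. If $j=\depth_\q C$ is finite, apply Lemma \ref{L: coefficients} to $G^j(\q)$. Otherwise there is nothing to prove.

$(3)\Rightarrow(1)$. By Lemma \ref{L: test} it suffices to show that $\Ext^{k+1}((R/\q)_K,\e_W^!C)$ vanishes after localization at $\q$, for $K\subset\Sigma_p(\q,k)$. Filter $\RHom_R(R/\q,C)$ by its truncations in \eqref{E: adj}. This gives the $\Ext$ module a finite filtration whose quotients are subquotients of the $R$-modules $H^{BM}_{j-k-1}(K;G^j(\q))$.

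Let $r_j$ be the rank of $G^j(\q)$ over $R/\q$. There is an injection $(R/\q)^{r_j}\to G^j(\q)$ whose cokernel is killed by a single element of $R-\q$. That element also kills the homology of $K$ with coefficients in the cokernel. Therefore
$$H^{BM}_{j-k-1}(K;G^j(\q))_\q\cong\big(H^{BM}_{j-k-1}(K;R/\q)_\q\big)^{r_j}.$$
If $j<\depth_\q C$, then $r_j=0$. If $j\geq\depth_\q C$, then $j-k-1>\dim_\q\Sigma_p(\q,k)$ by (3). In both cases the right side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
By Proposition \ref{P: deligne}, $\mc P_{p,\mc E}\cong\PP$ if and only if $\mc E\cong\PP|_U$ and $\PP$ satisfies (S) and (C) for $p$. Isomorphisms over $U$ then extend uniquely. Axiom (S) is condition (a).

The charts form a test family. So by Lemma \ref{L: test} and Proposition \ref{P: charts}, axiom (C) holds if and only if $\e_M^!C_\bS\in D^{>p+1}$ for each chart $M$ of each stratum $\bS$. Apply Proposition \ref{P: key} to each $M$. This gives all the assertions with $M\cap\Sigma_p(\q,k)$ in place of $\bS\cap\Sigma_p(\q,k)$. The charts in $\bS$ form an open cover of $\bS$, so the second sum property of Section \ref{S: algebra} completes the proof.
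\end{proof}

\subsection{Compatible perversities}

We next give conditions that do not involve the links. \emph{In the corollaries below and in Theorem \ref{T: maps}, $\dim_\q$ is to be read as $\dim$ unless the Deligne sheaves on the CS sets concerned are of finite type.}

\begin{corollary}\label{C: compatible}
Let $\PP=\mc P_{\p,\EE}$ be a Deligne sheaf on $\X$. Let $p$ be a perversity on a closed set $\Sigma\supset\X^{n-1}$, and let $\mc E$ be the restriction of $\EE$ to $|\X|-\Sigma$. Then $\mc P_{p,\mc E}\cong\PP$ provided that, for all $\bS,\q,k$,
\begin{equation}\label{E: compatible}
\begin{gathered}
p(x,\q)\geq\p^-(\bS,\q)\quad\text{for all }x\in\bS\cap\Sigma,\\
\dim_\q(\bS\cap\Sigma_p(\q,k))\leq\dim\bS+\p^+(\bS,\q)-k.
\end{gathered}
\end{equation}
In particular, suppose that the differences of a finite closed filtration of $\Sigma$ are partitioned into relatively open sets $S$ on which $p$ is constant. Then it suffices that, whenever $S\cap\bS\neq\emptyset$,
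\begin{equation}\label{E: filtered}
\p^-(\bS,\q)\leq p(S,\q)\leq\p^+(\bS,\q)+\dim\bS-\dim_\q(S\cap\bS)\quad\text{for all }\q.
\end{equation}
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{T: main} and \eqref{E: ab}. By the sum properties, \eqref{E: filtered} implies \eqref{E: compatible}.
\end{proof}

\begin{remark}
This contains \cite[Theorem 3.6]{F2}. Let $S\subset\bS$ be a singular stratum of a CS set refining $\X$, so that $\dim_\q(S\cap\bS)=\dim S$. If $\bS$ is singular, \eqref{E: filtered} is \eqref{E: friedman}, which by \eqref{E: ts} is condition 1 of \cite[Definition 3.1]{F2}. If $\bS$ is regular, \eqref{E: filtered} reads
\begin{equation}\label{E: regular}
\tp_\q\EE_x\leq p(S,\q)\leq\codim S-2+\depth_\q\EE_x.
\end{equation}
Condition 2 of that definition requires $-1\leq\vec p_1(S)\leq\codim S-1$. Its clauses (a) and (b) then give the left inequality, and its clauses (c) and (d) give the right one.
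\end{remark}

\subsection{Two CS set stratifications}

Two CS set stratifications need not have a common CS set refinement \cite[Remark 3.27]{F2}. Corollary \ref{C: compatible} applies to the intersections of their strata all the same.

\begin{corollary}\label{C: two}
Let $X$ and $Y$ be $n$-dimensional CS set stratifications of one space, with perversities $p$ and $q$ that are constant on strata. Let $\EE$ be a bounded below complex with locally constant cohomology sheaves on the union of the regular strata of $X$ and $Y$. Suppose that
\begin{align*}
p^-(S,\q)&\leq q^+(T,\q)+\dim T-\dim_\q(S\cap T),\\
q^-(T,\q)&\leq p^+(S,\q)+\dim S-\dim_\q(S\cap T)
\end{align*}
for all $\q$ and all strata $S$ of $X$ and $T$ of $Y$ that meet and are not both regular. Then the two Deligne sheaves with coefficients $\EE$ are quasi-isomorphic.
\end{corollary}

\begin{proof}
Define a perversity $r$ on $X^{n-1}\cup Y^{n-1}$ as $\max(p,q)$ where both are defined, and as the one that is defined elsewhere. We check \eqref{E: filtered} for $X$ and the sets $S\cap T$.

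If $S$ is singular, the lower bound is clear. The upper bound follows from the second hypothesis and from $\dim_\q(S\cap T)\leq\dim S$. If $S$ is regular, then $r=q(T)$ and $\dim_\q(S\cap T)=\dim T$, so the two bounds are the two hypotheses. Hence the Deligne sheaf on $X$ is that of $r$. By symmetry, so is the Deligne sheaf on $Y$.
\end{proof}

\begin{corollary}
Let $X,Y,\EE$ be as above. Give both stratifications a perversity $p(c,\q)$ that depends only on the codimension $c$ and on $\q$, with $p(c,\q)\leq p(c+1,\q)\leq p(c,\q)+1$. The two Deligne sheaves are quasi-isomorphic if either
\begin{enumerate}
\item the unions of the codimension one strata of $X$ and of $Y$ have the same closure, and $\tp_\q\EE_x\leq p(2,\q)\leq\depth_\q\EE_x$ for all $x$ and $\q$, or
\item $X^{n-1}=Y^{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For two singular strata the hypotheses of Corollary \ref{C: two} follow from the growth condition, since $\dim_\q(S\cap T)\leq\min(\dim S,\dim T)$. A singular stratum can meet a regular stratum only in case 1, and then its codimension $c$ is at least $2$. The required inequalities are \eqref{E: regular}. They follow from $p(2,\q)\leq p(c,\q)\leq p(2,\q)+c-2$.
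\end{proof}

For ts-perversities and ts-coefficient systems this is \cite[Theorem 3.23]{F2}, without the assumptions that the coefficient system is maximal and that the stratifications are fully adapted to it.

\section{Necessity of the conditions}\label{S: necessity}

The conditions of Theorem \ref{T: main} are necessary on every CS set. Our first example shows that \eqref{E: compatible} cannot be weakened without information about the links. Only singular strata are at issue, since \eqref{E: ab} consists of equalities on regular strata.

\begin{example}
Let $R$ be a PID and let $\X=\R^m\times cT^r$, where $T^r$ is the $r$-torus. Give the singular stratum $\bS=\R^m$ a ts-perversity $\p$ with $0\leq\p(\bS,0)\leq r-2$. For the constant coefficients $R/\q$, the cone formula and \eqref{E: link} give
$$a_\bS(\q)=\p(\bS,\q),\qquad b_\bS(\q)=\p(\bS,\q)+m+2.$$
So a perversity $p$ on $\Sigma=\bS$ gives the same Deligne sheaf as $\p$ for all of these coefficient systems if and only if \eqref{E: compatible} holds.
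\end{example}

The second example shows that $\dim_\q$ cannot be replaced in Theorem \ref{T: main} by a dimension independent of $\q$.

\begin{example}\label{X: pontryagin}
For each prime number $\ell$ there is a $2$-dimensional compactum $\Pi_\ell$, the Pontryagin surface, whose cohomological dimension is $2$ over $\Z/\ell$ and $1$ over $\Q$ and over $\Z/\ell'$ for primes $\ell'\neq\ell$ \cite[Example 1.9]{Dr}. Let $\Lambda$ be any set of prime numbers. Let $\Sigma\subset\R^5$ be a locally finite disjoint union of an arc and of the $\Pi_\ell$ with $\ell\notin\Lambda$.

Take $R=\Z$. Then $\dim_{(\ell)}\Sigma$ is $1$ for $\ell\in\Lambda$ and $2$ otherwise. For locally compact $K\subset\Sigma$ the group $H_c^2(K;\Z)$ is torsion and $H^3_c(K;\Z)=0$, so $\dim_0\Sigma=1$ by \eqref{E: uct}. For the constant sheaf on $\X=\R^5$ we have $a=0$, $b(0)=5$ and $b((\ell))=6$.

Give $\Sigma$ the constant ts-perversity $(k,\wp)$. By Theorem \ref{T: main}, its Deligne sheaf with coefficients $\Z$ is the constant sheaf if and only if
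$$k\in\{0,1\},\qquad\text{or}\qquad k=2\ \text{ and }\ \wp\subset\Lambda.$$
When $\Sigma$ is a submanifold, the corresponding condition is $0\leq k\leq\codim\Sigma-2$, and $\wp$ plays no role.
\end{example}

Finally, Corollary \ref{C: compatible} is false if $\X$ is only assumed to have manifold strata, even when the refinement is a CS set.

\begin{example}
Take constant coefficients in a field. Let $Z=cT^2$, and let $\Sigma\cong\R$ be the cone on two points of $T^2$. The filtration $Z\supset\Sigma$ has manifold strata, and its refinement $Z\supset\Sigma\supset\{v\}$ is a CS set. Let $\p=0$ on $\Sigma$. Let $p=0$ on $\Sigma-\{v\}$ and $p(v)=1$, so that \eqref{E: friedman} holds.

By Corollary \ref{C: compatible}, the Deligne sheaf of $p$ is that of the CS set $Z\supset\{v\}$ with perversity $1$. Its stalk at $v$ has $H^1\cong H^1(T^2)\neq0$. The stalk of the Deligne sheaf of $\p$ has $H^1=0$ by (S).
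\end{example}

\section{Invariance under proper maps}\label{S: maps}

\subsection{Compatibility over a common target}

Let $\PP_1$ and $\PP_2$ be Deligne sheaves on CS sets $\X_1$ and $\X_2$. Let $f_i:|\X_i|\to Z$ be proper continuous maps to a space $Z$, and let $\Sigma\subset Z$ be closed. For strata $S$ of $\X_i$ and $T$ of $\X_j$, where possibly $i=j$, put
$$S\times_\Sigma T=\{(x,y)\in S\times T\mid f_i(x)=f_j(y)\in\Sigma\}.$$
Nothing is assumed about how the maps treat the strata.

\begin{theorem}\label{T: maps}
Suppose that for all $i,j\in\{1,2\}$, all strata $S$ of $\X_i$ and $T$ of $\X_j$ with $S\times_\Sigma T\neq\emptyset$, and all $\q$,
$$a_S(\q)+\dim_\q(S\times_\Sigma T)+2\leq b_T(\q).$$
This holds in particular if the perversities satisfy
$$\p_i^-(S,\q)\leq\p_j^+(T,\q)+\dim T-\dim_\q(S\times_\Sigma T).$$
Then every isomorphism $Rf_{1*}\PP_1\cong Rf_{2*}\PP_2$ over $Z-\Sigma$ extends uniquely to an isomorphism over $Z$.
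\end{theorem}

\begin{proof}
The second inequality implies the first by \eqref{E: ab}. As in Proposition \ref{P: deligne}, it suffices to show that
$$\Ext^l((Rf_{i*}\PP_i)_\Sigma,Rf_{j*}\PP_j)=0$$
for $l=0,1$ and all $i,j$. Morphisms over $Z-\Sigma$ then extend uniquely, and the extensions of inverse morphisms are inverse.

Let $W=\{(x,y)\in|\X_i|\times|\X_j|\mid f_i(x)=f_j(y)\in\Sigma\}$, with projections $u$ to $|\X_i|$ and $w$ to $|\X_j|$. Proper base change gives $f_j^*((Rf_{i*}\PP_i)_\Sigma)\cong Rw_!u^*\PP_i$. So the group above is $\Ext^l(u^*\PP_i,w^!\PP_j)$.

Define a perversity on all of $W$ by $p((x,y),\q)=a_S(\q)$ for $x\in S$. Then $u^*\PP_i\in D^{\leq p}$, and it remains to show that $w^!\PP_j\in D^{>p+1}$.

Consider the sets $V=W\cap(S\times M)$, where $S$ is a stratum of $\X_i$ and $M$ is a chart in a stratum $T$ of $\X_j$. They form a test family, as one sees by treating the two factors in turn. By Proposition \ref{P: charts}, $i_V^!w^!\PP_j\cong\e_V^!C_T$. On $V$ the perversity is constant with value $a_S$, and $V\subset S\times_\Sigma T$. So $\e_V^!C_T\in D^{>p+1}$ by the hypothesis and Proposition \ref{P: key}. Lemma \ref{L: test} completes the proof.
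\end{proof}

When both maps are the identity and $S\subset T$ are singular, the conditions on the perversities for $(S,T)$ and $(T,S)$ are the two inequalities in \eqref{E: friedman}. For general maps the hypothesis of Theorem \ref{T: maps} is not necessary, because a fiber of large dimension may be acyclic. For resolutions by oriented manifolds, Theorem \ref{T: main} gives an exact statement.

\subsection{Small maps}

Let $\bar m(c)=\lfloor(c-2)/2\rfloor$ and $\bar n(c)=c-2-\bar m(c)$ be the middle perversities. The cohomology of a fiber means sheaf cohomology.

\begin{theorem}\label{T: small}
Let $\X$ be an $n$-dimensional CS set without codimension one strata, and let $\PP$ be its Deligne sheaf with perversity $\bar m$ and constant coefficients $R$. Let $N$ be an oriented $n$-manifold and let $f:N\to|\X|$ be proper and continuous. Assume that $R\to H^*(f^{-1}(x);R)$ is an isomorphism for all $x$ outside a closed set $\Sigma$ of dimension $\leq n-2$. Put
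$$D_k=\{x\mid H^l(f^{-1}(x);R)\neq0\text{ for some }l\geq k\}.$$
Then $Rf_*R_N\cong\PP$ if and only if $\dim D_k\leq n-2k-2$ for all $k\geq1$.

If this holds and $R$ is a PID, then $Rf_*R_N$ is also the ts-Deligne sheaf with coefficients $R$ for every ts-perversity with $\bar m\leq\vec p_1\leq\bar n$.
\end{theorem}

\begin{proof}
Write $A=Rf_*R_N$, so that $H^l(A_x)=H^l(f^{-1}(x);R)$. We have $\bar m(c)\geq k$ if and only if $c\geq2k+2$. So if $A\cong\PP$, then $D_k\subset\X^{n-2k-2}$ for $k\geq1$ by (S). This proves necessity.

Conversely, assume the inequalities. Enlarge $\Sigma$ so that it contains $\X^{n-2}$. Put $F_0=\Sigma$ and $F_k=D_k\cup\X^{n-2k-2}$ for $k\geq1$. These sets decrease, and $\dim F_k\leq n-2k-2$ since the skeleta are closed. Define a perversity on $\Sigma$ by
$$r(x,\q)=\max\{k\mid x\in F_k\}.$$
Both $\PP$ and $A$ restrict to the constant sheaf off $\Sigma$. We show that both are the Deligne sheaf of $r$. We will use the inequality
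\begin{equation}\label{E: middle}
k+\min(n-c,\,n-2k-2)\leq n-c+\bar m(c).
\end{equation}
It is clear for $k\leq\bar m(c)$, and for larger $k$ it follows from $c\leq2\bar m(c)+3$.

\emph{The complex $\PP$.} We verify \eqref{E: compatible} with $\dim$ in place of $\dim_\q$. We have $r\geq0$, and $r\geq\bar m(c)$ on a singular stratum of codimension $c$. This gives the lower bounds. Since $r\geq0$, the dimension bounds need only be checked for $k\geq0$. On a singular stratum they are \eqref{E: middle}. On a regular stratum $\p^+\geq-2$, and $\dim F_k\leq n-k-2$.

\emph{The complex $A$.} Axiom (S) holds by the definition of $r$. For (C), we first note that if a sheaf $F$ on a space $K$ has zero stalks off a subset $D$, then $H_c^i(K;F)=0$ for $i>\dim D$. Indeed, if a local section is restricted to a relatively compact open subset of its domain, it generates a subsheaf that vanishes off a compact subset of $D$. So $F$ is a filtered union of subsheaves supported on compact subsets of $D$, and $H^i_c$ commutes with filtered unions.

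For locally closed $K\subset\Sigma$, put $\Gamma_K=R\Gamma_c(f^{-1}K;R)\cong R\Gamma_c(K;A)$. The preceding remark gives
\begin{equation}\label{E: leray}
H^i_c(K;\mc H^l(A))=0\quad\text{for }i>\dim(K\cap F_l).
\end{equation}
Since $R_N\cong\e_N^!R[-n]$, adjunction gives, for every $R$-module $G$,
\begin{equation}\label{E: dual}
\RHom(G_K,A)\cong\RHom(G_{f^{-1}K},R_N)\cong\RHom_R(\Gamma_K\otimes^L_RG,R)[-n].
\end{equation}
Let $K\subset F_k$ with $k\geq0$. A nonzero group $H^i_c(K;\mc H^l(A))$ then has $i\leq n-2\max(k,l)-2$ by \eqref{E: leray}, and so $i+l\leq n-k-2$. Thus $\Gamma_K$ lies in degrees $\leq n-k-2$, and \eqref{E: dual} lies in degrees $\geq k+2$. Axiom (C) follows from Lemma \ref{L: test}. Hence $A\cong\PP$.

Finally, let $R$ be a PID, and let $K$ be a chart in a singular stratum $\bS$ of codimension $c$. By \eqref{E: leray} and \eqref{E: middle}, $\Gamma_K$ lies in degrees $\leq n-2-\bar n(c)$. For $G=R$ the left side of \eqref{E: dual} is $C_\bS[\dim\bS]$. So $C_\bS$ lies in degrees $\geq\bar n(c)+\dim\bS+2$. Its cohomology in that degree has the form $\Hom_R(H,R)$ and is therefore torsion free. Hence
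$$b_\bS(0)\geq\bar n(c)+\dim\bS+2,\qquad b_\bS(\q)\geq\bar n(c)+\dim\bS+3\quad(\q\neq0).$$
Since $a_\bS\leq\bar m(c)$, the last assertion follows from \eqref{E: ts} and Theorem \ref{T: main}.
\end{proof}

A fiber over $D_k$ has dimension at least $k$. So the condition of Theorem \ref{T: small} holds, for every $R$, whenever $\dim\{x\mid\dim f^{-1}(x)\geq k\}\leq n-2k-2$ for all $k\geq1$.

\end{document}
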